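\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Short Construction of the Extrinsic GJMS Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Case, Graham and Kuo that a submanifold of a conformal manifold carries extrinsic GJMS operators and, in even dimension, an extrinsic $Q$-curvature. We write the operators as boundary values of a polynomial in the Laplacian of an asymptotically minimal extension of the submanifold. We then check that they are independent of the extension by using a conformal representative for which the submanifold is minimal. One argument covers all orders and all parities of the dimensions. The induced metric is never put into normal form, and the only theorem quoted is that of Fefferman and Graham on Poincar\'e metrics. We also obtain brief proofs of the factorization formula for minimal submanifolds of Einstein manifolds and of its conformal invariance.
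\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The GJMS operators~\cite{GJMS} are conformally covariant modifications of the powers of the Laplacian, and Branson's $Q$-curvature~\cite{B} is a scalar whose conformal variation is given by the operator of critical order. Case, Graham and Kuo~\cite{CGK} constructed versions of both for a submanifold $\Si^k$, of any codimension, in a conformal manifold $(M^n,[g])$. In this paper we give a short proof of their existence theorem.

Their construction has three steps. First $M$ is viewed as the boundary at infinity of a Poincar\'e metric $g_+$ on $X=M\times[0,\ep_0)$~\cite{FG2}. Next $\Si$ is extended to a submanifold $Y\subset X$ which is asymptotically minimal for $g_+$~\cite{GrW,GR}. Finally the procedure of Graham and Zworski~\cite{GZ} is applied to the metric $h_+$ induced on $Y$. The {\it (minimal submanifold) extrinsic GJMS operator} $P_{2\ell}$ is the obstruction to solving an eigenvalue equation for $\D_{h_+}$ in power series, and the {\it extrinsic $Q$-curvature} is obtained from its constant term by continuation in $k$. In general neither $g_+$ nor $Y$ is unique, so one has to show that the outcome does not depend on them.

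The result to be proved is \cite[Theorem~1.1]{CGK}.

\begin{theorem}\label{main}
Let $\Si^k$ be a submanifold of a Riemannian manifold $(M^n,g)$, where $n\geq 3$ and $1\leq k\leq n-1$, and let $h$ be the induced metric. Hats refer to a metric $\wh g=e^{2\om}g$ with $\om\in C^\infty(M)$.
\begin{enumerate}
\item Let $\ell\geq 1$ be an integer such that
\begin{equation}\label{range}
\ell<n/2\ \text{ if $n$ is even},\qquad \ell\leq k/2+1\ \text{ if $k$ is even}.
\end{equation}
Then the extrinsic GJMS operator $P_{2\ell}$ is well defined. It is a natural, formally self-adjoint differential operator on $\Si$ with leading term $(-\D_h)^\ell$, and
\begin{equation}\label{Plaw}
\wh P_{2\ell}=e^{(-k/2-\ell)\om|_\Si}\circ P_{2\ell}\circ e^{(k/2-\ell)\om|_\Si}.
\end{equation}
\item If $k$ is even, then $P_k1=0$, the extrinsic $Q$-curvature $Q_k$ is a well-defined natural scalar, and
\begin{equation}\label{Qlaw}
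e^{k\om|_\Si}\wh Q_k=Q_k+P_k(\om|_\Si).
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{range} is equivalent to the list of cases in~\cite{CGK}: when $k$ and $n$ are both even, the first inequality removes only the case $\ell=k/2+1$, $n=k+2$. Our arguments are local and do not use positivity, so they apply also to immersed submanifolds and to nondegenerate submanifolds in any signature.

The proof in~\cite{CGK} takes the asymptotics of $Y$ from~\cite{GR}, and it takes covariance, self-adjointness and the law for $Q$ from~\cite{GZ}. It counts derivatives to show that the ambiguities do not enter. It proves naturality by putting $h_+$ into normal form, which involves solving an eikonal equation and straightening a gradient flow. The case $\ell=k/2+1$ escapes the derivative count and needs two more lemmas \cite[Lemmas~4.8 and~5.5]{CGK}. These follow the undetermined coefficient of $Y$ through the passage to normal form and find that its two contributions cancel. More recently, Case, Khaitan, Lin, Tyrrell and Yuan~\cite{CKLTY} gave an alternative to the second step of the construction. They build the counterpart of $Y$ directly in the ambient space and use it to produce scalar invariants.

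Our proof rests on two observations. The first is that
\begin{equation}\label{introformula}
P_{2\ell}f=\Big(r^{-k/2-\ell}\prod_{j=0}^{\ell-1}\big(-\D_{h_+}+(\ell-2j)^2-\tfrac{k^2}{4}\big)\big(r^{k/2-\ell}F\big)\Big)\Big|_\Si,
\end{equation}
where $r$ is a defining function and $F$ is any even extension of $f$. Covariance is then immediate, because the product does not involve $r$, and the other formal properties take a few lines each. The formula can be evaluated in the coordinates in which $Y$ is given as a graph, so no normal form is needed.

The second observation is that covariance holds for each choice of $g_+$ and $Y$ separately. Independence of these choices can therefore be tested for a single metric in the conformal class, and we take one for which $\Si$ is minimal. The last Taylor coefficient of $Y$ that could affect $P_{2\ell}$ enters only through its inner product with the mean curvature of $\Si$, so it disappears. Thus $\ell=k/2+1$ is no longer a special case. We prove from scratch everything that we need about $Y$ and $h_+$.

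Several ingredients come from earlier work. The product in \eqref{introformula} is the Poincar\'e form of the power of the ambient Laplacian used in~\cite{GJMS}. For the intrinsic operators it appears in the paper~\cite{CY} of Case and Yan, and our proof of self-adjointness is theirs, with a Laurent coefficient in place of the logarithmic term of a divergent integral. Our formula for $Q_k$ is a variant of those in \cite{FG1,FH,GoW}. The variational derivation of the equation for $Y$ goes back to~\cite{GrW}. Rescaling to make a submanifold minimal is a familiar device; see \cite{Go,CGS}. The contribution here is to use this rescaling to remove the ambiguity, and to arrange the proof so that it needs neither normal forms nor a division into cases.

The operators are distinguished by their behavior for minimal submanifolds of Einstein manifolds. Formula \eqref{introformula} also gives quick proofs of the two theorems of~\cite{CGK} on this subject.

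\begin{theorem}\label{factor}
Suppose that $\Ric(g)=\la(n-1)g$ and that $\Si$ is minimal. Take $g_+=r^{-2}\big(dr^2+(1-\frac14\la r^2)^2g\big)$ and $Y=\Si\times[0,\ep_0)$. Then $Y$ is minimal, and for every $\ell\geq1$,
\begin{equation}\label{product}
P_{2\ell}=\prod_{j=1}^\ell(-\D_h+\la c_j),\qquad c_j=(\tfrac k2+j-1)(\tfrac k2-j).
\end{equation}
For $k$ even, $Q_k=\la^{k/2}(k-1)!$.
\end{theorem}

\begin{theorem}\label{einsteininv}
Suppose that $g$ and $\wh g=e^{2\om}g$ are both Einstein and that $\Si$ is minimal for both. Then the products \eqref{product} formed from $(h,\la)$ and from $(\wh h,\wh\la)$ are related by \eqref{Plaw} for every $\ell\geq1$.
\end{theorem}

The paper is arranged as follows. In \S\ref{notation} we fix notation and define naturality. In \S\ref{background} we state the theorem of Fefferman and Graham and solve the minimal submanifold equation to the order required. Theorem~\ref{main} is proved in \S\ref{operators}. Theorems~\ref{factor} and~\ref{einsteininv} are proved in \S\ref{einstein}, which is not used for Theorem~\ref{main}.

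\section{Notation and Conventions}\label{notation}

We work locally and shrink neighborhoods without comment. Our Laplacian is $\D=\operatorname{div}\grad$. Coordinates $z^i=(x^\al,u^{\al'})$ on $M$, with $1\leq\al\leq k<\al'\leq n$, are {\it adapted} if $\Si=\{u=0\}$ and $g_{\al\al'}=0$ on $\Si$. The mean curvature vector $H$ of $\Si$ is $1/k$ times the trace of the second fundamental form. In adapted coordinates,
\begin{equation}\label{H}
kH_{\al'}=-\tfrac12h^{\al\be}\pa_{\al'}g_{\al\be}\qquad\text{on }\Si.
\end{equation}
Coordinates adapted for $g$ are adapted for $\wh g=e^{2\om}g$, and \eqref{H} gives $\wh H_{\al'}=H_{\al'}-\pa_{\al'}\om$. In particular,
\begin{equation}\label{minscale}
\om=H_{\al'}(x)u^{\al'}\qquad\Longrightarrow\qquad \om|_\Si=0\quad\text{and}\quad\wh H=0.
\end{equation}

A function of $x$ is {\it universal} if it is given by a polynomial in $g^{\al\be}$, $g^{\al'\be'}$ and the partial derivatives of the $g_{ij}$, all evaluated at $(x,0)$, and the polynomial is the same for all $\Si^k\subset(M^n,g)$ and all adapted coordinates. Universal functions form an algebra which is closed under $\pa_\al$. Following~\cite{CGK}, a differential operator or scalar assigned to each $\Si\subset(M,g)$ is {\it natural} if its coefficients in adapted coordinates are universal and it is preserved by isometries. The second condition follows from the first, since isometries take adapted coordinates to adapted coordinates.

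\section{Background: Poincar\'e Metrics and Minimal Extensions}\label{background}

Let $X$ be a neighborhood of $M=M\times\{0\}$ in $M\times[0,\infty)_\rho$, and set $r=\sqrt\rho$. {\it Smoothness up to the boundary always refers to the variable $\rho$.} This is the same as smoothness in $r$ with an even Taylor expansion, so we never have to keep track of parity.

A {\it Poincar\'e metric for $g$} is a metric
\[
g_+=\frac{d\rho^2}{4\rho^2}+\frac{g_\rho}{\rho},\qquad g_\rho\sim g_{(0)}+g_{(1)}\rho+g_{(2)}\rho^2+\cdots,\qquad g_{(0)}=g,
\]
with $g_\rho$ smooth, such that the components of $\Ric(g_+)+ng_+$ in the coordinates $(z,r)$ vanish to infinite order at $r=0$ if $n$ is odd, and are $O(r^{n-2})$ if $n$ is even. We quote the following from \cite[Proposition~3.5 and Chapter~4]{FG2}. (For $n$ even, a condition on the trace of $g_{(n/2)}$ is also imposed there. It plays no role in these statements.)

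\begin{theorem}[Fefferman--Graham]\label{FG}\hfill
\begin{enumerate}
\item Every $g$ has a Poincar\'e metric. For all $j$ if $n$ is odd, and for $j<n/2$ if $n$ is even, the components of $g_{(j)}$ are fixed polynomials in the components of $g^{-1}$ and the partial derivatives of those of $g$.
\item Let $g_+$ be a Poincar\'e metric for $g$ and let $\wh g=e^{2\om}g$. There is a diffeomorphism $\chi$ between neighborhoods of $M$ in $X$, equal to the identity on $M$, such that $\chi^*g_+$ is a Poincar\'e metric for $\wh g$. It satisfies $r\circ\chi^{-1}=e^\Omega r$ with $\Omega$ smooth and $\Omega|_M=\om$.
\end{enumerate}
\end{theorem}

An {\it extension} of $\Si$ is a submanifold $Y^{k+1}\subset X$ which is transverse to $M$ and has boundary $Y\cap M=\Si$. In adapted coordinates it is a graph
\[
u=\vp(x,\rho)\sim\vp_1(x)\rho+\vp_2(x)\rho^2+\cdots,
\]
and we use $(x,\rho)$ as coordinates on $Y$. Write $\dot\vp=\pa_\rho\vp$. The slice of $Y$ at height $\rho$ is a submanifold of $(M,g_\rho)$ with tangent vectors $e_\al=\pa_\al+\vp^{\al'}_{,\al}\pa_{\al'}$. Splitting $\dot\vp^{\al'}\pa_{\al'}$ into parts tangent and normal to the slice shows that the induced metric on $Y$ is
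\begin{equation}\label{hplus}
h_+=\frac{N^2d\rho^2}{4\rho^2}+\frac1\rho\,\ga_{\al\be}(dx^\al+B^\al d\rho)(dx^\be+B^\be d\rho),
\end{equation}
where
\begin{equation}\label{data}
\begin{gathered}
\ga_{\al\be}=g_\rho(e_\al,e_\be),\qquad
B^\al=\ga^{\al\be}g_\rho(e_\be,\pa_{\al'})\dot\vp^{\al'},\qquad
N^2=1+4\rho\,\kappa_{\al'\be'}\dot\vp^{\al'}\dot\vp^{\be'},\\
\kappa_{\al'\be'}=g_\rho(\pa_{\al'},\pa_{\be'})-\ga^{\al\be}g_\rho(e_\al,\pa_{\al'})\,g_\rho(e_\be,\pa_{\be'}).
\end{gathered}
\end{equation}
Here $g_\rho$ is evaluated at $(x,\vp(x,\rho))$. At $\rho=0$ we have $\ga=h$, $N=1$, $\kappa_{\al'\be'}=g_{\al'\be'}$ and $g_\rho(e_\al,\pa_{\al'})=0$. The volume density of $h_+$ is $\frac12\rho^{-k/2-1}J\,dx\,d\rho$, where
\[
J=N|\det\ga|^{1/2},\qquad J_0:=J|_{\rho=0}=|\det h|^{1/2}.
\]
When taking partial derivatives of $J$ with respect to $\vp$ or its derivatives, we regard it as a function of $(x,\rho,\vp,\vp_{,\al},\dot\vp)$.

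\begin{lemma}\label{poly}
In each of $\ga^{\pm1}$, $\kappa$, $B$, $N^{\pm1}$, $(J/J_0)^{\pm1}$, $J^{-1}\pa J/\pa\vp^{\al'}$ and $J^{-1}\pa J/\pa\vp^{\al'}_{,\al}$, the coefficient of $\rho^j$ is a fixed polynomial in $h^{\al\be}$ and the partial derivatives on $\Si$ of the $\vp_i$ and $g_{(i)}$ with $i\leq j$.
\end{lemma}

\begin{proof}
The components of $g_\rho$ and their $u$-derivatives, evaluated at $(x,\vp)$, have this property by Taylor's formula, and so does $\vp_{,\al}$. The property is preserved by sums and products, by inverting $\ga=h+O(\rho)$, and by taking powers of series of the form $1+O(\rho)$, such as $N^2$ and $\det(h^{-1}\ga)$. The factors $\dot\vp$ in \eqref{data} do not spoil it, since they come multiplied by a quantity which is $O(\rho)$. For the last two expressions, use $d\log J=d\log N+\frac12\ga^{\al\be}d\ga_{\al\be}$.
\end{proof}

Let $\eta$ be the $1$-form along $Y$ which is $g_+$-dual to the trace of the second fundamental form of $Y$. It annihilates $TY$, so $\eta=\eta_{\al'}\,d(u^{\al'}-\vp^{\al'})$ with $\eta_{\al'}=\eta(\pa_{\al'})$. The first variation of area under a compactly supported change $\delta\vp$ is $-\int\eta_{\al'}\,\delta\vp^{\al'}dv_{h_+}$. We compare this with the Euler--Lagrange expression of $\int\rho^{-k/2-1}J\,dx\,d\rho$. Since $\pa J/\pa\dot\vp^{\al'}=4\rho JN^{-2}\kappa_{\al'\be'}\dot\vp^{\be'}$, the result is
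\begin{equation}\label{EL}
J\eta_{\al'}=4\big(\rho\pa_\rho-\tfrac k2\big)\big(JN^{-2}\kappa_{\al'\be'}\dot\vp^{\be'}\big)
+\pa_\al\Big(\frac{\pa J}{\pa\vp^{\al'}_{,\al}}\Big)-\frac{\pa J}{\pa\vp^{\al'}}.
\end{equation}
In particular $\eta$ is smooth up to $\Si$. We say that $Y$ is {\it minimal to order $m$} if $\eta=O(\rho^m)$. This condition does not depend on coordinates, and it is preserved when $g_+$ and $Y$ are pulled back by a diffeomorphism $\chi$ as in Theorem~\ref{FG}.

\begin{proposition}\label{extension}
Let $\ell$ satisfy \eqref{range} and set $m=\max(1,\ell-1)$. For any Poincar\'e metric, $Y$ is minimal to order $m$ if and only if $\vp_1,\dots,\vp_m$ equal certain universal functions. The first of these is $\vp_1=\frac12H$.
\end{proposition}

\begin{proof}
Divide \eqref{EL} by $J_0$, and note that $\pa_\al\log J_0=\frac12h^{\be\delta}\pa_\al h_{\be\delta}$ is universal. By Lemma~\ref{poly}, the coefficient of $\rho^{j-1}$ is
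\[
2j(2j-2-k)\,g_{\al'\be'}\vp_j^{\be'}+R_{j,\al'},
\]
where $R_{j,\al'}$ is a fixed polynomial in $h^{\al\be}$ and the derivatives of the $\vp_i$ and $g_{(i)}$ with $i<j$. For $1\leq j\leq m$, these $g_{(i)}$ are given by Theorem~\ref{FG}(1). Also $2j-2-k\neq0$, because $m\leq k/2$ when $k$ is even. So we can solve uniquely for $\vp_1,\dots,\vp_m$ in turn, and the solutions are universal. At $\rho=0$ we have $\pa J/\pa\vp^{\al'}_{,\al}=J_0h^{\al\be}g_{\be\al'}=0$, and $\pa J/\pa\vp^{\al'}=-kJ_0H_{\al'}$ by \eqref{H}. Hence $R_{1,\al'}=kH_{\al'}$ and $\vp_1=\frac12H$.
\end{proof}

\section{Extrinsic GJMS Operators}\label{operators}

For now, let $g_+$ be any Poincar\'e metric for $g$, let $Y$ be any extension of $\Si$, and let $\ell\geq1$ be arbitrary. Set $\theta=\rho\pa_\rho-\rho B^\al\pa_\al$. The inverse of \eqref{hplus} is $4N^{-2}\theta\otimes\theta+\rho\ga^{\al\be}\pa_\al\otimes\pa_\be$, so its Laplacian is
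\begin{equation}\label{Lap}
\D_{h_+}U=\frac4J\big(\rho\pa_\rho-\tfrac k2\big)\big(JN^{-2}\theta U\big)
+\frac\rho J\,\pa_\al\big(J\ga^{\al\be}\pa_\be U-4JN^{-2}B^\al\theta U\big).
\end{equation}
Expanding the coefficients in $\rho$ gives
\begin{equation}\label{expand}
\D_{h_+}\sim4(\rho\pa_\rho)^2-2k\rho\pa_\rho+\sum_{j\geq1}\rho^jA_j,
\end{equation}
where each $A_j$ is a polynomial in $\rho\pa_\rho$ and the $\pa_\al$, without constant term, whose coefficients are functions of $x$.

For real $a$, put
\[
\cE_a=r^aC^\infty(Y),\qquad D_a=-\D_{h_+}+a(a-k).
\]
Since $\rho\pa_\rho r^a=\frac a2r^a$ and $\rho\pa_\rho\log r=\frac12$, equation \eqref{expand} shows that
\begin{equation}\label{raise}
D_a\cE_a\subset\cE_{a+2},\qquad D_0\log r-k\in\cE_2.
\end{equation}
Now set $s=k/2-\ell$ and
\[
\Pi=D_{s+2\ell-2}\cdots D_{s+2}D_s.
\]
By \eqref{raise}, $\Pi$ maps $\cE_s$ to $\cE_{s+2\ell}$. The factors commute and $D_s=D_{k-s}=D_{s+2\ell}$, so we also have $\Pi=D_{s+2\ell}\cdots D_{s+4}D_{s+2}$. Thus $\Pi$ maps $\cE_{s+2}$ to $\cE_{s+2\ell+2}$. It follows that
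\begin{equation}\label{Pdef}
P_{2\ell}f:=\big(r^{-s-2\ell}\,\Pi(r^sF)\big)\big|_\Si,\qquad F\in C^\infty(Y),\quad F|_\Si=f,
\end{equation}
depends only on $f$. This is \eqref{introformula}. For $k$ even, \eqref{raise} also allows us to define
\begin{equation}\label{Qdef}
Q_k:=\big(r^{-k}D_{k-2}\cdots D_4D_2\,(D_0\log r-k)\big)\big|_\Si,
\end{equation}
the product being empty if $k=2$. Neither definition involves coordinates. We check at the end of the section that they agree with those of~\cite{CGK}.

\begin{proposition}\label{formal}\hfill
\begin{enumerate}
\item $P_{2\ell}$ is a formally self-adjoint differential operator with leading term $(-\D_h)^\ell$. If $k$ is even, then $P_k1=0$.
\item If $r$ is replaced in \eqref{Pdef} and \eqref{Qdef} by $\wh r=e^\Omega r$, where $\Omega\in C^\infty(Y)$ and $\Omega|_\Si=\om|_\Si$, then $P_{2\ell}$ and $Q_k$ change according to \eqref{Plaw} and \eqref{Qlaw}.
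\item The coefficients of $P_{2\ell}$, and $Q_k$ when $k=2\ell$, are fixed polynomials in $h^{\al\be}$ and the $x$-derivatives of the following Taylor coefficients: those of $N$ and $J/J_0$ of order at most $\ell$, and those of $\ga$ and $B$ of order at most $\ell-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{expand}, $r^{-a-2}D_ar^a$ is a second order operator with smooth coefficients. Its principal symbol is that of $-\rho^{-1}\D_{h_+}$, which at $\rho=0$ is that of $-\D_h$. The operator $r^{-s-2\ell}\Pi r^s$ is a composition of $\ell$ such operators. Taking $F$ independent of $\rho$ shows that $P_{2\ell}$ is a differential operator with leading term $(-\D_h)^\ell$. If $k=2\ell$, then $s=0$ and $D_01=0$, so $P_k1=0$.

Formal self-adjointness can be checked in a coordinate patch. Let $U_1,U_2\in\cE_s$ vanish for $x$ outside a compact subset of the patch, and put $\mu=\rho^{-k/2-1}J$. Then $\mu U_1U_2\in\rho^{-\ell-1}C^\infty(Y)$ has a Laurent expansion in $\rho$, and we set
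\[
\langle U_1,U_2\rangle=\int\big(\text{coefficient of $\rho^{-1}$ in }\mu U_1U_2\big)\,dx.
\]
By Green's identity, $\mu(U_2\D_{h_+}U_1-U_1\D_{h_+}U_2)$ is the coordinate divergence of $\mu(U_2\grad U_1-U_1\grad U_2)$, whose components also lie in $\rho^{-\ell-1}C^\infty(Y)$. The $\rho$-derivative of a Laurent series has no $\rho^{-1}$ term, and $x$-derivatives integrate to zero. So $\D_{h_+}$, which preserves $\cE_s$, is symmetric for $\langle\cdot,\cdot\rangle$. Hence so is $\Pi$, being a polynomial in $\D_{h_+}$. But \eqref{Pdef} gives
\[
\big\langle\Pi(r^sf_1),r^sf_2\big\rangle=\int_\Si(P_{2\ell}f_1)\,f_2\,dv_h.
\]

(2) The operator $\Pi$ does not involve $r$, and $\wh r^{\,s}F=r^s(e^{s\Omega}F)$. This gives \eqref{Plaw}. Next, $D_0\log\wh r-k=(D_0\log r-k)+D_0\Omega$. Applying $r^{-k}D_{k-2}\cdots D_2$ and restricting to $\Si$ gives \eqref{Qlaw}.

(3) The term $\rho^jA_j$ in \eqref{expand} raises the exponent of $r$ by $2j$. So only $A_1,\dots,A_\ell$ contribute to \eqref{Pdef}, or to \eqref{Qdef} when $k=2\ell$. In \eqref{Lap}, $\ga^{\al\be}$ and $B^\al$ always come with a factor $\rho$. Hence the coefficients of $A_1,\dots,A_\ell$ are polynomials in the quantities listed.
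\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell$ satisfy \eqref{range}; for part (2), take $\ell=k/2$, which does. Set $m=\max(1,\ell-1)$. Call $(g_+,Y)$ {\it admissible for $g$} if $g_+$ is a Poincar\'e metric for $g$ and $Y$ is an extension which is minimal to order $m$. Admissible pairs exist locally by Theorem~\ref{FG} and Proposition~\ref{extension}. Each of them defines $P_{2\ell}$, and $Q_k$ if $k=2\ell$, with the properties in Proposition~\ref{formal}(1).

\smallskip
{\it Change of scale.} Let $(g_+,Y)$ be admissible for $g$, and let $\chi$ be as in Theorem~\ref{FG}(2). Then $(\chi^*g_+,\chi^{-1}(Y))$ is admissible for $\wh g$. The map $\chi$ is an isometry of the two induced metrics which fixes $\Si$ and carries the function $r$ on $\chi^{-1}(Y)$ to $e^\Omega r$. By Proposition~\ref{formal}(2), the objects defined by these two pairs are related by \eqref{Plaw} and \eqref{Qlaw}.

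\smallskip
{\it Independence of the pair.} We claim that all pairs admissible for $g$ define the same objects. The previous step, applied with the function $\om$ in \eqref{minscale}, changes neither $P_{2\ell}$ nor $Q_k$. So we may assume that $H=0$.

By Proposition~\ref{formal}(3) and Lemma~\ref{poly}, the objects depend only on the $g_{(i)}$ and $\vp_i$ with $i\leq\ell$. By Theorem~\ref{FG}(1) and Proposition~\ref{extension}, all of these are determined by $g$ and $\Si$, except for $\vp_\ell$ when $\ell\geq2$. Moreover, $\vp_\ell$ can enter only through the coefficients of $\rho^\ell$ in $N$ and $J/J_0$, hence only through those in $N^2$ and $\det(h^{-1}\ga)$. We read off its contributions from \eqref{data}. In $N^2$ it contributes
\[
8\ell\,g_{\al'\be'}\vp_1^{\al'}\vp_\ell^{\be'}=4\ell\,H_{\al'}\vp_\ell^{\al'}=0.
\]
In $\ga_{\al\be}$ it contributes $\vp_\ell^{\al'}\pa_{\al'}g_{\al\be}$, since each derivative $\vp_{,\al}$ there is multiplied by a quantity which is $O(\rho)$. So by \eqref{H}, in $\det(h^{-1}\ga)$ it contributes
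\[
h^{\al\be}\vp_\ell^{\al'}\pa_{\al'}g_{\al\be}=-2k\,H_{\al'}\vp_\ell^{\al'}=0.
\]
This proves the claim. The locally defined objects therefore agree on overlaps and define $P_{2\ell}$ and $Q_k$ on all of $\Si$. By the first step they satisfy \eqref{Plaw} and \eqref{Qlaw}.

\smallskip
{\it Naturality.} Given any $g$ and any adapted coordinates, use the graph $\vp=\vp_1\rho+\cdots+\vp_m\rho^m$ provided by Proposition~\ref{extension}. Then the $\vp_i$ and the derivatives on $\Si$ of the $g_{(i)}$ are universal for all $i\leq\ell$. By Lemma~\ref{poly} and Proposition~\ref{formal}(3), so are $Q_k$ and the coefficients of $P_{2\ell}$.
\end{proof}

It remains to confirm that these are the objects of~\cite{CGK}. The extensions used there have even expansions, and they are minimal to infinite order if $k$ is odd and to order $k/2$ if $k$ is even. So they are admissible, and we need only compare the definitions for a fixed $(Y,h_+)$.

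In \cite[Proposition~4.1]{CGK}, one chooses $F$ with $F|_\Si=f$ and $D_s(r^sF)=-r^{s+2\ell}G$, where $G$ is smooth. The value of the operator on $f$ is defined to be $(-1)^\ell4^{\ell-1}(\ell-1)!^2\,G|_\Si$. Now
\[
D_s=D_{s+2j}+4j(\ell-j).
\]
Thus $D_s$ acts on $\cE_{s+2j}/\cE_{s+2j+2}$ by the scalar $4j(\ell-j)$, which is nonzero for $0<j<\ell$, so $F$ can be chosen smooth in $\rho$. Since $D_s=D_{s+2\ell}$, the same identity shows that $D_{s+2j}$ acts on $\cE_{s+2\ell}/\cE_{s+2\ell+2}$ by $-4j(\ell-j)$. Hence \eqref{Pdef} equals
\[
-\prod_{j=1}^{\ell-1}\big(-4j(\ell-j)\big)\,G|_\Si=(-1)^\ell4^{\ell-1}(\ell-1)!^2\,G|_\Si,
\]
as required. The $Q$-curvature in~\cite{CGK} is defined by writing $P_{2\ell}1=sQ_{2\ell}$ and continuing in $k$ to $s=0$. We have
\[
D_sr^s=s\,r^s\big(D_0\log r-k+s(1-|d\log r|^2_{h_+})\big),
\]
and therefore
\[
Q_{2\ell}=\Big(r^{-s-2\ell}D_{s+2\ell-2}\cdots D_{s+2}\big[r^s\big(D_0\log r-k+s(1-|d\log r|_{h_+}^2)\big)\big]\Big)\Big|_\Si.
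\]
For any metric of the form \eqref{hplus}, this expression is polynomial in $k$ by \eqref{Lap}. At $s=0$ it is \eqref{Qdef}.

\section{Minimal Submanifolds of Einstein Manifolds}\label{einstein}

If $\Ric(g)=\la(n-1)g$, then $g_\rho=(1-\frac14\la\rho)^2g$ defines a Poincar\'e metric \cite[Chapter~7]{FG2}. If also $H=0$, then every term in \eqref{EL} vanishes for $\vp=0$, so $Y=\Si\times[0,\ep_0)$ is minimal, as observed in~\cite{GR}. With $t=-\log r$, the induced metric is
\begin{equation}\label{warped}
h_+=dt^2+V^2h,\qquad V=e^t-\tfrac14\la e^{-t}.
\end{equation}
We will use the identities $V''=V$, $(V')^2=V^2+\la$ and $V+V'=2e^t$.

\begin{proof}[Proof of Theorem~\ref{factor}]
By Proposition~\ref{formal}(2), we may replace $r$ by $1/V$ in \eqref{Pdef} and \eqref{Qdef}. From $\D_{h_+}=\pa_t^2+k(V'/V)\pa_t+V^{-2}\D_h$ we get
\begin{equation}\label{onestep}
D_a(V^{-a}f)=V^{-a-2}\big(-\D_h+\la a(k-1-a)\big)f,\qquad f\in C^\infty(\Si).
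\end{equation}
(This is the Poincar\'e form of a known ambient identity; see \cite[\S1]{CKLTY}.) For $a=k/2-j$ we have $a(k-1-a)=c_j$. So $P_{2\ell}$ is the product of the operators $-\D_h+\la c_j$ for $j=\ell,\ell-2,\dots,2-\ell$. Since $c_j=c_{1-j}$, this is \eqref{product}.

Differentiating \eqref{onestep} in $a$ at $a=0$, with $f=1$, gives $D_0\log(1/V)-k=\la(k-1)V^{-2}$. Hence
\[
Q_k=\la(k-1)\prod_{j=1}^{k/2-1}2j(k-1-2j)\la=\la^{k/2}(k-1)!.\qedhere
\]
\end{proof}

The last proof uses Brinkmann's classical observation~\cite{Br} that a function whose Hessian is pure trace determines a warped product decomposition.

\begin{proof}[Proof of Theorem~\ref{einsteininv}]
We show that the metric \eqref{warped} has a second decomposition of the same form, with $(\wh h,\wh\la)$ in place of $(h,\la)$ and with defining function $\wh r=e^\Omega r$, where $\Omega|_\Si=\om|_\Si$. The theorem then follows from Proposition~\ref{formal}(2) and the preceding computation, applied to both decompositions.

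Put $\tau=e^{-\om}$. The Schouten tensors of $g$ and $\wh g$ are $\frac12\la g$ and $\frac12\wh\la\tau^{-2}g$, and their difference is given by the usual law $\wh{\mathsf P}-\mathsf P=\tau^{-1}\na^2\tau-\frac12\tau^{-2}|d\tau|^2g$. So there is a function $c$ with
\begin{equation}\label{tau}
\na^2\tau=(c-\la\tau)g,\qquad\wh\la=2c\tau-\la\tau^2-|d\tau|^2.
\end{equation}
Differentiating the second equation and using the first gives $dc=0$. Since $H=\wh H=0$, the gradient of $\tau$ is tangent to $\Si$. Therefore \eqref{tau} also holds on $(\Si,h)$.

On $Y$, set $w=\tau V+\frac12ce^{-t}$. We claim that
\begin{equation}\label{w}
\na^2w=w\,h_+,\qquad|dw|^2_{h_+}=w^2-\wh\la.
\end{equation}
Indeed, the components of the Hessian are $\pa_t^2w=w$, $\pa_t\pa_\al w-(V'/V)\pa_\al w=0$, and
\[
V(c-\la\tau)h_{\al\be}+VV'\big(\tau V'-\tfrac12ce^{-t}\big)h_{\al\be}=wV^2h_{\al\be}.
\]
Also $|dw|^2-w^2=\la\tau^2-2c\tau+|d\tau|^2=-\wh\la$.

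The function $rw$ is smooth and equals $\tau$ on $\Si$. So $\wh r=2/\big(w+(w^2-\wh\la)^{1/2}\big)$ has the required form $e^\Omega r$. Let $\wh t=-\log\wh r$ and $\wh V=e^{\wh t}-\frac14\wh\la e^{-\wh t}$. Then $w=\wh V'(\wh t\,)$, and \eqref{w} gives $|d\wh t\,|=1$. With $\wh\rho=\wh r^{\,2}$, the vector field $\frac14\wh\rho^{\,-2}\grad\wh\rho$ is smooth up to $\Si$, and it takes the value $1$ on $d\wh\rho$. Its flow gives a new product decomposition of $Y$ near $\Si$, in which $h_+=d\wh t^{\,2}+G$ for a family $G$ of metrics on $\Si$. The tangential part of the first equation in \eqref{w} reads $\frac12\wh V\pa_{\wh t}G=\wh V'G$. Hence $\wh V^{-2}G$ is independent of $\wh t$, and it equals its boundary value $\wh h$.
\end{proof}

\end{document}
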